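\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\scshape Proof: }}%
  {\hspace*{\fill}\rule{6pt}{6pt}\par\bigskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}[1]{\ensuremath{\mathcal C^{#1}}}
\newcommand{\al}{\mathfrak}
\newcommand{\Xb}{\overline X}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}

\title{On differentiable compactifications of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a symmetric space of noncompact type, of any rank. We classify
the smooth and the real analytic actions of its connected isometry group on
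compact manifolds, with boundary or corners, whose interior is $X$. All of
them map differentiably onto the maximal Satake compactification, and the
analytic ones are indexed by fans. This covers the smooth compactifications
of the hyperbolic plane and of the complex hyperbolic spaces, left open by
Kloeckner. We deduce that $X$ is always the interior of a smooth action on
the closed ball, and of an analytic one only in rank one.
\end{abstract}

\section*{Introduction}

\subsection{Goal}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type and rank $r$,
where $G$ is the identity component of the isometry group. Throughout, $k$
is $\infty$ or $\omega$. A \C{k} \emph{compactification} of $X$ is a compact
\C{k} manifold with corners $M$, with a \C{k} action of $G$, whose interior
is the $G$-space $X$. Nothing is assumed about the topology of $M$ or the
orbits in its boundary. We want to list all compactifications up to \C{k}
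conjugacy.

Kloeckner \cite{K1} did this for the real hyperbolic space $\mathbb H^n$:
every compactification comes from the Klein model by a substitution
$y\mapsto f(y)$ in the height coordinate. In the analytic case $f(y)=y^p$.
In the smooth case, where $n\geqslant3$ is needed, the condition is that
$f/f'$ be smooth. In \cite{K2} he extended the analytic classification to
all spaces of rank one, and the smooth one to the quaternionic and
octonionic spaces. The smooth problem is stated there as open for
$\mathbb H^2$ and for the complex hyperbolic spaces. In rank $r\geqslant2$
he proved that the visual compactification has no invariant differentiable
structure \cite{K3}.

We give the classification for every $X$. The role of the Klein model is
played by the closure $\Xb$, in the Grassmannian of the Lie algebra $\al g$,
of the set of isotropy algebras $\al g_x$, $x\in X$. This is an analytic
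compactification (Lemma \ref{Chart}), and topologically it is the maximal
Satake compactification \cite{JiLu}.

\begin{theo}\label{MainMap}
Let $M$ be a \C{k} manifold with corners, compact or not, with a \C{k}
action of $G$ and with interior $X$. Then the identity of $X$ extends to an
equivariant \C{k} map $\Phi:M\to\Xb$.
\end{theo}

Let $Q=[0,\infty)^r$, with coordinates $y_1,\dots,y_r$.

\begin{defi}\label{Admissible}
A \C{k} map $f$ from a manifold with corners $S$ to $Q$ is \emph{admissible}
if it is proper, restricts to a diffeomorphism between the interiors, and
\begin{equation}\label{condition}
\text{the vector fields } f^*\Big(y_i\frac{\partial}{\partial y_i}\Big)
\text{ have \C{k} extensions to } S .
\end{equation}
Two admissible maps are \emph{equivalent} if they differ by a \C{k}
diffeomorphism between their sources.
\end{defi}

The translates of one chart $N\times Q$ cover $\Xb$, where $N$ is the
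nilpotent factor of an Iwasawa decomposition.

\begin{theo}\label{MainSmooth}
Conjugacy classes of \C{k} compactifications of $X$ are in bijection with
equivalence classes of \C{k} admissible maps $f:S\to Q$. The compactification
given by $f$ is covered by the translates of an open set $N\times S$ on which
$$\Phi:(n,s)\longmapsto(n,f(s)).$$
\end{theo}

When $r=1$, we have $S\simeq[0,\infty)$ and the vector field in
(\ref{condition}) is $(f/f')\,\partial/\partial y$. This settles the cases
left open in \cite{K1,K2}.

\begin{coro}\label{RankOne}
For every $X$ of rank one, the smooth compactifications are given by the
smooth homeomorphisms $f$ of $[0,\infty)$ that are diffeomorphisms of
$(0,\infty)$ and such that $f/f'$ is smooth at $0$. Two maps $f_1,f_2$ give
conjugate compactifications exactly when $f_1^{-1}\circ f_2$ is a
diffeomorphism.
\end{coro}

In the analytic case the data are combinatorial. A \emph{marked fan} is a
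finite set $\Sigma$ of linearly independent subsets of
$\mathbb Z_{\geqslant0}^r$, stable under passing to subsets, such that the
cones
$$C_\sigma=\Big\{\sum_{v\in\sigma}\lambda_vv\ ;\ \lambda_v>0\Big\},
\qquad\sigma\in\Sigma,$$
form a partition of $[0,\infty)^r$ (with $C_\emptyset=\{0\}$). In other
words, it is a simplicial subdivision of the Weyl chamber with a nonzero
integer vector, not necessarily primitive, chosen on each ray.

\begin{theo}\label{MainAnalytic}
Conjugacy classes of analytic compactifications of $X$ are in bijection with
marked fans. The compactification given by $\Sigma$ has one $G$-orbit for
each $\sigma\in\Sigma$, and this orbit is a corner stratum of codimension
$|\sigma|$.
\end{theo}

For $r=1$, a marked fan is just the exponent $p$. For $r\geqslant2$, corners
cannot be avoided in the analytic category, but they can in the smooth one.

\begin{theo}\label{MainBall}
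Every $X$ has a smooth compactification which is diffeomorphic to the closed
Euclidean ball and topologically conjugate to $\Xb$. It has an analytic
compactification without corners if and only if $r=1$.
\end{theo}

\noindent{\bf Remarks}
\begin{enumerate}
\item The manifolds of Theorem \ref{MainAnalytic} are of a familiar kind.
They are real analogues of toroidal embeddings \cite{LV,KK}, and generalized
blow-ups of $\Xb$ in the sense of Kottke and Melrose \cite{KM}. The new
point is that there are no others, although neither algebraicity nor
finiteness of the number of orbits is assumed.
\item Theorem \ref{MainBall} is consistent with \cite{K3}: in higher rank
the action on this ball is not the visual one.
\item The range of $k$ cannot be enlarged. Theorem \ref{MainMap} is false
for every finite order of differentiability, already for $\mathbb H^2$
(Proposition \ref{Finite}). We do not classify compactifications of finite
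regularity.
\item The idea of using $N$ to build coordinates, and then straightening a
transversal, comes from \cite{K1}. There the geodesics are shown to be
smooth because they are fixed sets of symmetries, which fails in the open
cases. We use a differential equation instead (Lemma \ref{MainLemma}).
\end{enumerate}

\subsection{Background and notations}

\subsubsection{Corners and roots}

A manifold with corners is modelled on the sets $\R^p\times[0,\infty)^m$,
with coordinates $(x,t)$. A function on such a set is \C{k} if it is locally
the restriction of a \C{k} function on $\R^{p+m}$. The \emph{faces} are the
sets $t_j=0$, and $T^\circ$ denotes the interior of a manifold $T$. When $G$
acts, $\xi\in\al g$ generates a vector field $\xi^*$ tangent to the faces,
and $\al g_z=\{\xi\,;\,\xi^*(z)=0\}$.

We use the standard structure theory of $G$ \cite{Helgason}. Let $o\in X$ be
the point fixed by $K$, $\al g=\al k\oplus\al p$ the Cartan decomposition,
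$\theta$ the Cartan involution and $B$ the Killing form. Let $\al a$ be
maximal abelian in $\al p$, with centralizer $\al m$ in $\al k$, root spaces
$\al g_\beta$ and simple roots $\alpha_1,\dots,\alpha_r$. Put
$\al n=\bigoplus_{\beta>0}\al g_\beta$, $A=\exp\al a$ and $N=\exp\al n$. The
orthogonal projection $\pi:\al g\to\al a$ is $\Ad(A)$-invariant, with kernel
$\al k+\al n=\al m+\al n+\theta\al n$. For a positive root
$\beta=\sum b_i\alpha_i$ we call $\sum b_i$ its height and write
$y^\beta=\prod y_i^{b_i}$.

Each $x\in X$ is uniquely $\nu(x)a(x)\cdot o$ with $\nu(x)\in N$ and
$a(x)\in A$. We put $y_i(x)=e^{2\alpha_i(\log a(x))}$, so that $(\nu,y)$
identifies $X$ with $N\times Q^\circ$. Accordingly, $\exp H\in A$ acts on
$Q$ by multiplying $y_i$ by $e^{2\alpha_i(H)}$.

\subsubsection{Charts of the reference compactification}

For $n\in N$ and $y\in\R^r$, put
$$\al k_y=\al m\oplus\bigoplus_{\beta>0}
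\{\eta+y^\beta\theta\eta\ ;\ \eta\in\al g_{-\beta}\},
\qquad \Psi(n,y)=\Ad(n)\al k_y .$$
Applying $\Ad(\nu(x)a(x))$ to $\al k=\al k_{(1,\dots,1)}$ gives
\begin{equation}\label{isotropy}
\al g_x=\Psi(\nu(x),y(x))\qquad(x\in X).
\end{equation}
Charts of this kind go back to \cite{Oshima,OS,DP}. We include a proof of
the properties we need. In rank one they are the usual Siegel coordinates on
the projective ball, and for $\mathbb H^n$ one gets the half-space chart of
the Klein model used in \cite{K1}.

\begin{lemm}\label{Chart}
Let $\Omega$ be the open set of those $\al d\in\Xb$ with
$\al d\cap(\al a+\al n)=0$.
\begin{enumerate}
\item $\Psi$ is an analytic embedding, $\Psi(N\times Q)=\Omega$ and
$K\Omega=\Xb$. Hence $\Xb$ is an analytic compactification, and $\nu$, $y$
extend analytically to $\Omega$.
\item There is an analytic map $c$ with values in $A$, defined for
$(g,\al d)\in G\times\Omega$ with $g\al d\in\Omega$, such that
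$y(g\al d)=c(g,\al d)\cdot y(\al d)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $\Psi$ takes values in the open set $\mathcal O$ of all complements
of $\al a+\al n$ in $\al g$. We construct an analytic left inverse on
$\mathcal O$. Fix a regular $H_0\in\al a$. For $\al d\in\mathcal O$, let
$\pi_{\al d}$ be the projection on $\al a$ along $\al d+\al n$, and let
$Y(\al d)\in\al g$ be $B$-dual to the form $B(H_0,\pi_{\al d}\,\cdot)$. If
$\al d=\Psi(n,y)$, then $\pi_{\al d}=\pi\circ\Ad(n^{-1})$, so
$Y(\al d)=\Ad(n)H_0$. As $n\mapsto\Ad(n)H_0-H_0$ is an analytic
diffeomorphism from $N$ to $\al n$, the $\al n$-component of $Y(\al d)$
gives $n$. Then $y_i$ is recovered from the projection of a nonzero
$\eta\in\al g_{-\alpha_i}$ on $\al a+\al n$ along $\Ad(n^{-1})\al d$, which
is $-y_i\theta\eta$.

So $\Psi$ is an embedding with closed image in $\mathcal O$, and
(\ref{isotropy}) gives $\Omega=\Psi(N\times Q)$. By the polar decomposition,
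$X=K\Psi(\{1\}\times(0,1]^r)$. Thus $\Xb=K\Psi(\{1\}\times[0,1]^r)$.

For $y\in Q$, the kernel of the restriction of $B$ to $\al k_y$ is the sum
of the $\al g_{-\beta}$ with $y^\beta=0$. This is the nilradical of the
standard parabolic subalgebra, containing $\theta\al n$, attached to
$\{i\,;\,y_i\neq0\}$. Distinct standard parabolic subalgebras are not
conjugate, so $y_i(g\al d)$ vanishes whenever $y_i(\al d)$ does. Therefore
$q_i(g,\al d)=y_i(g\al d)/y_i(\al d)$ extends to a nonnegative analytic
function. It is positive because $q_i(g,\al d)\,q_i(g^{-1},g\al d)=1$, and
we define $c$ by $e^{2\alpha_i(\log c)}=q_i$.
\end{proof}

In particular, distinct points of $X$ have distinct isotropy algebras. A
conjugacy between compactifications is therefore the same thing as a
diffeomorphism extending the identity of $X$.

\section{Topological domination}

Let $M$ be as in Theorem \ref{MainMap}.

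\begin{prop}\label{Top}
The identity of $X$ extends to a continuous equivariant map $\Phi:M\to\Xb$.
If $\Phi(z)\in\Omega$, then $\al g_z\cap\al n=0$.
\end{prop}

We fix $z\in M$ and show that $\al g_z$ determines $\Phi(z)$.

\subsection{First step: semisimple subalgebras of $\al g_z$}

We claim that \emph{every semisimple subalgebra $\al l\subset\al g_z$ fixes
a point of $X$}. The argument adapts to corners the idea of Stowe's theorem
on stationary sets \cite{Stowe}.

Take a chart centered at $z$ with values in
$\R^p\times[0,\infty)^m\subset E=\R^{p+m}$. Since
\begin{equation}\label{bracket}
[\xi,\eta]^*=d\xi^*(\eta^*)-d\eta^*(\xi^*),
\end{equation}
the linear parts $L_\xi=d\xi^*(0)$ form a representation of $\al l$ on $E$.
For $v\in E$ and $\gamma\in\operatorname{Hom}(\al l,E)$, put
$$(\delta_0v)(\xi)=L_\xi v,\qquad
(\delta_1\gamma)(\xi,\eta)=L_\xi\gamma(\eta)-L_\eta\gamma(\xi)
-\gamma([\xi,\eta]).$$
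By Whitehead's lemma, $\ker\delta_1=\im\delta_0$. If $P$ is a linear
projection of $\operatorname{Hom}(\al l,E)$ onto $\im\delta_0$, then
$\delta_1$ is injective on $\ker P$.

For $u$ in the chart, define $\Gamma(u)\in\operatorname{Hom}(\al l,E)$ by
$\Gamma(u)(\xi)=\xi^*(u)$. Then $\Gamma(0)=0$ and $d\Gamma(0)=\delta_0$, and
(\ref{bracket}) gives $\|\delta_1\Gamma(u)\|\leqslant C|u|\,\|\Gamma(u)\|$.
Hence, for small $u$, the equation $P\Gamma(u)=0$ implies $\Gamma(u)=0$.

As $\xi^*$ is tangent to the faces, $dt_j\circ L_\xi$ is a multiple of
$dt_j$. The multiplier is a character of $\al l$, hence zero. Thus
$\al l\cdot E\subset\R^p$. By complete reducibility
$E=\ker\delta_0\oplus\al l\cdot E$, so $\delta_0(\R^p)=\im\delta_0$. By the
implicit function theorem, $P\Gamma(x,t)=0$ has a small solution $x$ for
each small $t$. Choosing all $t_j>0$ proves the claim.

\subsection{Second step: elements with imaginary spectrum}

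Let $\al e_z$ be the set of $\xi\in\al g_z$ such that all eigenvalues of
$\ad\xi$ on $\al g\otimes\mathbb C$ lie in $i\R$. We claim that
\emph{$\al e_z$ is a vector space of dimension at most $\dim\al k$}.

Write $\al g_z=\al l+\al r$ with $\al l$ semisimple and $\al r$ the radical,
and take a composition series of the $\al g_z$-module
$\al g\otimes\mathbb C$. On each irreducible quotient, $\al r$ acts by
scalars, through a real linear map $\lambda_j:\al r\to\mathbb C$. By the
first step, $\al l$ acts with imaginary eigenvalues. Hence
$$\al e_z=\al l+\bigcap_j\ker(\operatorname{Re}\lambda_j)$$
is a vector space. We have $B(\xi,\xi)\leqslant0$ on $\al e_z$, so
$\al e_z\cap\al p=0$, which gives the bound.

\subsection{Third step: construction of $\Phi$}

Let $\al d$ be an accumulation point of $\al g_x$ as $x\in X$ tends to $z$.
By continuity of the vector fields and of the eigenvalues,
$\al d\subset\al e_z$. As $\dim\al d=\dim\al k$, we get $\al d=\al e_z$.
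Since $\Xb$ is compact, $\al g_x$ therefore converges to $\al e_z$. This
holds at every $z\in M$, so $\Phi(z)=\al e_z$ is a continuous extension, and
it is equivariant by density.

Finally, elements of $\al n$ are nilpotent, so
$\al g_z\cap\al n\subset\Phi(z)\cap\al n$. The latter is zero when
$\Phi(z)\in\Omega$. This proves Proposition \ref{Top}.

\section{Proof of Theorems \ref{MainMap}, \ref{MainSmooth},
\ref{MainAnalytic} and \ref{MainBall}}

\subsection{Main lemma}

The passage from continuity to differentiability rests on the following
statement, in which the vector field may vanish to infinite order on the
boundary.

\begin{lemm}\label{MainLemma}
Let $D$ be a \C{k} vector field on a manifold with corners $T$, tangent to
the faces and nowhere zero on $T^\circ$. Let $w$ be a continuous function on
$T$, smooth on $T^\circ$. If the function $b=w-Dw$ and the vector field
$Z=wD$ have \C{k} extensions to $T$, then $w$ is \C{k}.
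\end{lemm}

\begin{proof}
We first prove smoothness. It suffices to show that, for each integer
$\ell\geqslant1$, the derivatives of $w$ of order at most $\ell$ are bounded
on $T^\circ$ near each point of $T$. Indeed, all derivatives are then
locally Lipschitz and extend continuously, and Whitney's extension theorem
applies. In a chart centered at the given point, write
$$D=\sum_i\mu_i\frac{\partial}{\partial x_i}
   +\sum_jt_j\lambda_j\frac{\partial}{\partial t_j}$$
with smooth $\mu_i$ and $\lambda_j$. If $D(0)\neq0$, we obtain $w$ by
dividing a component of $Z$ by the same component of $D$. So assume
$D(0)=0$. The matrix $dD(0)$ is block triangular, with diagonal blocks
$(\partial\mu_i/\partial x_{i'}(0))$ and $\operatorname{diag}(\lambda_j(0))$.

\emph{Suppose that $dD(0)$ is not nilpotent.} Then some $\lambda_j(0)$ or
some $\partial\mu_i/\partial x_{i'}(0)$ is nonzero. So one component $h$ of
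$D$ can be taken, up to sign, as a coordinate of a chart, in place of $t_j$
or $x_{i'}$. The function $wh$ is smooth, and it vanishes on $h=0$ because
$w$ is continuous. By Hadamard's lemma $w$ is smooth near $0$.

\emph{Suppose that $dD(0)$ is nilpotent.} Put $\varepsilon=1/(2\ell+2)$.
Choose a Euclidean norm for which $\|dD(0)\|<\varepsilon$, and then a small
$\delta>0$ such that $\|dD\|\leqslant\varepsilon$ on the compact set
$T_0=\{s\in T\,;\,|s|\leqslant2\delta\}$. From $w=\langle Z,D\rangle/|D|^2$
we get
\begin{equation}\label{crude}
\|d^iw\|\leqslant C|D|^{-\ell-1}\quad\text{on }T_0\cap T^\circ,
\qquad 0\leqslant i\leqslant\ell .
\end{equation}

Let $\varphi_\tau$ be the local flow of $D$; it preserves $T^\circ$. Take
$s\in T^\circ$ with $|s|<\delta$, and let $\tau_0\in(0,\infty]$ be the first
time at which $|\varphi_\tau(s)|=2\delta$. For $0\leqslant\tau<\tau_0$ and
$1\leqslant i\leqslant\ell$,
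\begin{equation}\label{flow}
\|d^i\varphi_\tau(s)\|\leqslant Ce^{i\varepsilon\tau},
\end{equation}
where, here and below, $C$ does not depend on $s$ or $\tau$. This follows
from Gronwall's lemma by induction on $i$: the time derivative of
$d^i\varphi_\tau$ is $dD\circ d^i\varphi_\tau$ plus, when $i\geqslant2$,
terms involving only lower derivatives of $\varphi_\tau$, which are
$O(e^{i\varepsilon\tau})$.

For each fixed $\tau<\tau_0$, integrating $w-Dw=b$ along orbits gives, in a
neighborhood of $s$,
$$w=\int_0^\tau e^{-\tau'}\,b\circ\varphi_{\tau'}\,d\tau'
   +e^{-\tau}\,w\circ\varphi_\tau .$$
We differentiate this identity and use (\ref{crude}) and (\ref{flow}). Since
$(2\ell+1)\varepsilon<1$, we get, for $i\leqslant\ell$,
\begin{equation}\label{estimate}
\|d^iw(s)\|\leqslant C+Ce^{-\tau+\ell\varepsilon\tau}
|D(\varphi_\tau(s))|^{-\ell-1}
=C+Ce^{-\varepsilon\tau}
\big(e^{\varepsilon\tau}|D(\varphi_\tau(s))|\big)^{-\ell-1}.
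\end{equation}

It remains to choose $\tau$. If $\tau_0=\infty$, we use
$e^{\varepsilon\tau}|D(\varphi_\tau(s))|\geqslant|D(s)|>0$, which follows
from $\|dD\|\leqslant\varepsilon$, and we let $\tau\to\infty$. The last term
of (\ref{estimate}) then tends to $0$. If $\tau_0<\infty$, the orbit has
travelled a distance at least $\delta$, so
$$\int_0^{\tau_0}|D(\varphi_\tau(s))|\,d\tau\geqslant\delta>
\int_0^{\tau_0}\delta\varepsilon e^{-\varepsilon\tau}\,d\tau .$$
Hence $e^{\varepsilon\tau}|D(\varphi_\tau(s))|\geqslant\delta\varepsilon$
for some $\tau<\tau_0$. In both cases $\|d^iw(s)\|$ is bounded independently
of $s$. Thus $w$ is smooth.

Now let $k=\omega$, and let $h$ be a component of $D$ whose germ at the
given point is nonzero. The germs $h$ and $wh$ are analytic. The Taylor
series of $w$ shows that $h$ divides $wh$ in the ring of formal power
series. That ring is faithfully flat over the ring of convergent series, so
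the quotient converges. It agrees with $w$ where $h\neq0$, hence near the
point.
\end{proof}

\subsection{Straightening the flat: end of proof of Theorem \ref{MainMap}}
\label{Straight}

Let $U=\Phi^{-1}(\Omega)$. This is an $NA$-invariant open set, and $KU=M$.
By Proposition \ref{Top}, $\nu$ and $y$ extend continuously to $U$. We must
show that they are \C{k} near any $z\in U$.

Call \emph{slice} a \C{k} map $j:T\to U$, where $T$ is a manifold with
corners of dimension $r$, such that
$$J:N\times T\to U,\qquad J(n,s)=n\cdot j(s)$$
is a local diffeomorphism with $z$ in its image. Slices exist. Indeed, in a
chart $\R^p\times[0,\infty)^m$ centered at $z$, the map $\xi\mapsto\xi^*(z)$
sends $\al n$ injectively into $\R^p$, by Proposition \ref{Top}. Let $E'$ be
a complement of its image in $\R^p$, and let $T$ be a small neighborhood of
$0$ in $E'\times[0,\infty)^m$. Then $J$ respects the faces and has
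invertible differential along $\{1\}\times T$, hence everywhere by
equivariance. Note also that if $j$ is a slice and $\gamma:T\to N$ is \C{k},
then $s\mapsto\gamma(s)\cdot j(s)$ is a slice.

Given a slice, each $\xi\in\al g$ determines a \C{k} map $V_\xi:T\to\al n$
and a \C{k} vector field $W_\xi$ on $T$, tangent to the faces, by
\begin{equation}\label{split}
\xi^*(j(s))=V_\xi(s)^*(j(s))+dj(W_\xi(s)).
\end{equation}

\begin{lemm}\label{FlatLemma}
There is a slice $j$ such that $\nu\circ j=1$.
\end{lemm}

\begin{proof}
Take any slice, and write $\nu$ and $a$ for $\nu\circ j$ and $a\circ j$. The
map $\log a:T^\circ\to\al a$ is a local diffeomorphism. For $H\in\al a$, let
$D_H$ be the pull-back of the constant vector field $H$. It has no zero in
$T^\circ$ if $H\neq0$.

On $X$, the function $\log a$ is $N$-invariant, and its derivative along
$\xi^*$ is $\pi(\Ad(\nu a)^{-1}\xi)=\pi(\Ad(\nu^{-1})\xi)$. So (\ref{split})
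gives, on $T^\circ$,
\begin{equation}\label{horizontal}
W_\xi=D_{\pi(\Ad(\nu^{-1})\xi)} .
\end{equation}
In particular $D_H=W_H$, so $D_H$ is \C{k} on $T$ and tangent to the faces.
Next, $\nu(n\cdot x)=n\nu(x)$ for $n\in N$, and
$\nu(\exp(H)\cdot x)=\exp(H)\nu(x)\exp(-H)$. Applying $d\nu$ to
(\ref{split}) with $\xi=H$ therefore gives
\begin{equation}\label{vertical}
V_H=H-\Ad(\nu)H-(D_H\nu)\nu^{-1}.
\end{equation}

Let $\al n_h$ be the sum of the root spaces of height at least $h$. Suppose
that $\log\nu$ takes values in $\al n_h$, as is the case for $h=1$. Let
$\beta$ be a root of height $h$, and let $w_\beta$ be the
$\al g_\beta$-component of $\log\nu$. It is continuous on $T$. Let
$H_\beta\in\al a$ be $B$-dual to $\beta$, and put
$H=H_\beta/\beta(H_\beta)$. As $[\al n_h,\al n_h]\subset\al n_{h+1}$, the
$\al g_\beta$-component of (\ref{vertical}) reads
$$(V_H)_\beta=w_\beta-D_Hw_\beta .$$
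Now take $\xi\in\al g_{-\beta}$. In the series
$\Ad(\nu^{-1})\xi=\xi-[\log\nu,\xi]+\cdots$, the only term of weight zero is
$-[w_\beta,\xi]$, since the terms with two or more brackets lie in $\al n$.
As $\pi([w_\beta,\xi])=B(w_\beta,\xi)H_\beta$, formula (\ref{horizontal})
reads
$$W_\xi=-\beta(H_\beta)\,B(w_\beta,\xi)\,D_H .$$
The last two equations show that Lemma \ref{MainLemma} applies to $D=D_H$
and $w=B(w_\beta,\xi)$. Since $B$ pairs $\al g_\beta$ and $\al g_{-\beta}$
nondegenerately, $w_\beta$ is \C{k}.

Multiplying $j$ by $\exp(-\sum w_\beta)$, where the sum is over the roots of
height $h$, we get a slice for which $\log\nu$ takes values in
$\al n_{h+1}$. After finitely many steps, $\nu=1$.
\end{proof}

Take the slice of Lemma \ref{FlatLemma} and a nonzero
$\eta\in\al g_{-\alpha_i}$. By (\ref{isotropy}), the element
$\eta+y_i(j(s))\theta\eta$ fixes $j(s)$ for $s\in T^\circ$. As
$\theta\eta\in\al n$, this means that
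$$V_\eta=-(y_i\circ j)\,\theta\eta .$$
So $y\circ j$ is \C{k}. Hence $\Phi\circ J(n,s)=\Psi(n,y(j(s)))$ is \C{k},
and Theorem \ref{MainMap} is proved.

\subsection{End of proof of Theorem \ref{MainSmooth}}

\begin{lemm}\label{Action}
Let $f:S\to Q$ be admissible. Then $f(\partial S)\subset\partial Q$. The
vector fields in \textup{(\ref{condition})} are tangent to the faces and
generate a \C{k} action of $A$ on $S$, for which $f$ is equivariant.
\end{lemm}

\begin{proof}
If interior points $s_n$ tend to $s$ and $f(s)\in Q^\circ$, then $s_n$ also
converges in $S^\circ$, so $s\in S^\circ$. The vector fields are complete on
$S^\circ$. They are thus tangent to the faces, since otherwise an interior
orbit would reach the boundary in finite time. They commute by density, and
they are complete on $S$ because $f$ is proper.
\end{proof}

Let $M$ be a compactification, and put $S=\{z\in U\,;\,\nu(z)=1\}$. By
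Section \ref{Straight}, $S$ is a \C{k} submanifold with corners, with
interior $A\cdot o$, and $(n,s)\mapsto n\cdot s$ is a diffeomorphism from
$N\times S$ to $U$. Let $f$ be the restriction of $y$ to $S$. Then $\Phi$
has the announced form. The map $f$ is proper because $\Phi$ is, and it
satisfies (\ref{condition}) because $A$ acts on $S$. So $f$ is admissible.

Conjugate compactifications give equivalent maps. Conversely, suppose that
$M$ and $M'$ give equivalent maps. Then the identity of $X$ extends to a
diffeomorphism $U\to U'$, hence to diffeomorphisms $gU\to gU'$ for all
$g\in G$. These agree on overlaps by density, as do their inverses, and they
define a conjugacy.

It remains to realize a given admissible map $f$. Put $Y=N\times S$ and
$\Phi_0(n,s)=\Psi(n,f(s))$. The map $\Phi_0:Y\to\Omega$ is proper and
identifies $Y^\circ$ with $X$. For $u=(n,s)\in Y$ and $g\in G$ such that
$g\Phi_0(u)\in\Omega$, Lemmas \ref{Chart} and \ref{Action} allow us to define
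\begin{equation}\label{lift}
g*u=\big(\nu(g\Phi_0(u)),\ c(g,\Phi_0(u))\cdot s\big).
\end{equation}
This is \C{k} in $(g,u)$, and $\Phi_0(g*u)=g\Phi_0(u)$. So (\ref{lift})
extends the action of $G$ on $X$. By density, $1*u=u$, and
$g'*(g*u)=(g'g)*u$ whenever the left side is defined.

Glue the manifolds $\{g\}\times Y$, $g\in G$, by identifying $(g,u)$ with
$(g',(g'^{-1}g)*u)$ whenever the latter is defined. The resulting space $M$
maps to $\Xb$ by $(g,u)\mapsto g\Phi_0(u)$, and the preimage of $g\Omega$ is
$\{g\}\times Y$. Hence $M$ is Hausdorff, and it is compact because $\Phi_0$
is proper and $\Xb$ is compact. Left multiplication on the first factor
defines an action of $G$, which is \C{k} by (\ref{lift}). Thus $M$ is a
compactification, and its admissible map is $f$. Theorem \ref{MainSmooth} is
proved.

Note that, by (\ref{lift}), the $G$-orbits of $M$ correspond bijectively to
the $A$-orbits of $S$.

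\subsection{End of proof of Theorem \ref{MainAnalytic}}

We have to classify the analytic admissible maps. We identify $Q^\circ$, and
the interior of the source of any admissible map, with $\R^r$ by means of
$\log y=(\log y_1,\dots,\log y_r)$. The group $A$ then acts by translations.

Let $\sigma\subset\mathbb Z_{\geqslant0}^r$ be linearly independent, and let
$E$ be a complement of its span in $\R^r$. The formula
\begin{equation}\label{toric}
\log y=\sum_{v\in\sigma}(\log t_v)\,v+x,\qquad x\in E,
\end{equation}
identifies $\R^r$ with the interior of $S_\sigma=[0,\infty)^\sigma\times E$.
A change of $E$ amounts to an analytic change of coordinates. The map $y$
and the action of $A$ extend analytically to $S_\sigma$, and
$O_\sigma=\{t=0\}$ is an orbit. For $\sigma'\subset\sigma$, the manifold
$S_{\sigma'}$ is an open subset of $S_\sigma$, and the $O_{\sigma'}$ are all
the orbits of $S_\sigma$.

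The next lemma is a real variant of the characterization of normal crossing
divisors by commuting logarithmic vector fields, due to Saito and Faber (see
\cite{Faber}). We prove it directly.

\begin{lemm}\label{Local}
Let $f:S\to Q$ be an analytic admissible map and let $s\in S$. There is a
unique $\sigma$ such that the identity of $\R^r$ extends to an analytic open
embedding $S_\sigma\to S$ sending a point of $O_\sigma$ to $s$.
\end{lemm}

\begin{proof}
We work in the factorial ring $\mathcal R$ of real convergent series at $s$
and in its fraction field. Factor the components of $f$ as
$$f_i=e_i\prod_{j=1}^mh_j^{v_{ji}},$$
with units $e_i$, pairwise non-associate irreducible elements $h_j$, and
nonzero vectors $v_j=(v_{ji})_i\in\mathbb Z_{\geqslant0}^r$. We shall use
the following observation.

\smallskip
$(*)$ \emph{If $g_j\in\mathcal R$ and the form $\sum_jg_j\,dh_j/h_j$ is
analytic, then $h_j$ divides $g_j$.}
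\smallskip

\noindent Indeed, after multiplying by $h_1\cdots h_m$ we see that $h_j$
divides every coefficient of $g_j\,dh_j$. Some partial derivative of $h_j$
has lower order than $h_j$, so it is not divisible by $h_j$.

Let $D_i$ be the vector fields in (\ref{condition}), and put
$D_v=\sum v_iD_i$ for $v=(v_i)\in\R^r$. The $D_i$ are dual to the forms
$df_i/f_i$, so for all $g\in\mathcal R$,
\begin{equation}\label{residue}
dg=\sum_j(D_{v_j}g)\frac{dh_j}{h_j}+\sum_i(D_ig)\frac{de_i}{e_i}.
\end{equation}
By $(*)$, each vector field $D_{v_j}/h_j$ is analytic.

Next, $h_l$ divides $D_ih_l$. To see this, write some $f_{i'}$ as $h_l^pg$
with $p\geqslant1$ and $g$ prime to $h_l$, and use the fact that $f_{i'}$
divides $D_if_{i'}$. We may thus apply $(*)$ to (\ref{residue}), taken with
$g=h_l$ and divided by $h_l$. This gives $(D_{v_j}h_l/h_l)(s)=\delta_{jl}$.
As $v\mapsto(D_vh_l/h_l)(s)$ is linear, the $v_j$ are independent.

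Complete them to a basis $v_1,\dots,v_r$ of $\R^r$, and write
$(\log|e_i|)_i=\sum_{j\leqslant r}x_jv_j$ with $x_j\in\mathcal R$. For
$j\leqslant m$ put $t_j=h_je^{x_j}$. On $S^\circ$, near $s$,
$$\log f=\sum_{j\leqslant m}(\log|t_j|)\,v_j+\sum_{j>m}x_jv_j .$$
Since $D_v\log f=v$, the analytic vector fields $D_{v_j}/t_j$
($j\leqslant m$) and $D_{v_j}$ ($j>m$) are dual to
$dt_1,\dots,dt_m,dx_{m+1},\dots,dx_r$. So these $r$ functions are
coordinates near $s$ in the ambient space of a chart.

By Lemma \ref{Action}, in a small coordinate box $S^\circ$ is open and
closed in $\{t_1\cdots t_m\neq0\}$. It is therefore a union of open
orthants. There is only one, because $s$ has arbitrarily small neighborhoods
meeting $S^\circ$ in a connected set. After changing signs, $S$ is locally
$\{t_j\geqslant0\}$, and we recognize (\ref{toric}) with
$\sigma=\{v_1,\dots,v_m\}$.

The identity of $\R^r$ thus extends to a local diffeomorphism near a point
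of $O_\sigma$. The $A$-translates of any neighborhood of that point cover
$S_\sigma$, so it extends to a local diffeomorphism $S_\sigma\to S$. This
map is injective, being open and injective on a dense open set. Finally,
$\sigma$ is unique: its elements list the orders of vanishing of the $f_i$
along the faces through $s$.
\end{proof}

Let $\Sigma$ be the set of all $\sigma$ given by Lemma \ref{Local} as $s$
varies. It is stable under passing to subsets, and $S$ is the disjoint union
of the orbits $O_\sigma$, $\sigma\in\Sigma$. Thus $S$ is obtained by gluing
the $S_\sigma$ along the sets
$S_\sigma\cap S_{\sigma'}=S_{\sigma\cap\sigma'}$, and $\Sigma$ determines
$f$ up to equivalence.

The compact set $f^{-1}([0,1]^r)$ meets every orbit and is covered by
finitely many $S_\sigma$. So $\Sigma$ is finite. For $w\in[0,\infty)^r$, the
ray $\log y=-\tau w$ stays in this compact set as $\tau\to+\infty$. By
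(\ref{toric}), it accumulates at a point of $O_\sigma$ if and only if
$w\in C_\sigma$, and it then converges to that point. Hence $w$ lies in
exactly one $C_\sigma$, and $\Sigma$ is a marked fan.

Conversely, let $\Sigma$ be a marked fan. Glue the $S_\sigma$ as above into
a space $S$, and let $f$ be the extension of $y$. We only need to check that
$S$ is Hausdorff and that $f$ is proper.

Suppose that a point of $O_\sigma$ and a point of $O_{\sigma'}$ have no
disjoint neighborhoods. Some sequence of $\R^r$ then converges to both, so
$$\sum_{v\in\sigma}\lambda_{v,n}v=\sum_{v\in\sigma'}\lambda'_{v,n}v+O(1)$$
with all coefficients tending to $+\infty$. The closed cones spanned by
$\sigma$ and $\sigma'$ meet along their common face spanned by
$\sigma\cap\sigma'$. By the separation lemma \cite[\S1.2]{Fulton}, some
linear form is zero on $\sigma\cap\sigma'$, positive on
$\sigma\setminus\sigma'$ and negative on $\sigma'\setminus\sigma$. Applying
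it shows that $\sigma=\sigma'$. Both points then lie in $S_\sigma$, so they
are equal.

The open set $f^{-1}([0,1)^r)$ lies in the closure of
$-[0,\infty)^r\subset\R^r$, hence in the finite union of the compact cubes
$\{0\leqslant t_v\leqslant1,\ x=0\}\subset S_\sigma$. Every compact subset
of $Q$ has an $A$-translate in $[0,1)^r$, so $f$ is proper.

Marked fans thus correspond bijectively to classes of analytic admissible
maps. Theorem \ref{MainAnalytic} now follows from Theorem \ref{MainSmooth}
and the correspondence between orbits.

\subsection{End of proof of Theorem \ref{MainBall}}

A marked fan always contains a cone of dimension $r$. So every analytic
compactification has a corner of codimension $r$, while for $r=1$ the
manifold $\Xb$ has no corners. This proves the analytic assertion.

In the smooth case we remove the corners one at a time, after slowing down
the vector fields near the faces. Flat changes of coordinates are a standard
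tool for gluing smooth actions, see for instance \cite{Parkhe}.

\begin{lemm}\label{Round}
Let $S=\R^{r-1}\times[0,\infty)$, with last coordinate $\rho$. There is a
smooth admissible homeomorphism $f:S\to Q$ such that, on $S^\circ$,
\begin{equation}\label{monotone}
\rho\,\partial_\rho\log f_i\geqslant0\ \text{ for all }i,\qquad
\sum_i\rho\,\partial_\rho\log f_i\geqslant1 .
\end{equation}
\end{lemm}

\begin{proof}
For $r=1$, take the identity. For $r=2$, let $\chi(t)=t\exp(-e^{1/t})$. This
is a homeomorphism of $[0,\infty)$, both $\chi$ and $\chi/\chi'$ are smooth
and flat at $0$, and $t\chi'/\chi\geqslant1$. Write $x+i\rho=(p+iq)^2$ with
$p,q\geqslant0$, and put
$$\psi(x,\rho)=(\psi_1,\psi_2)=(\chi(p),\chi(q)).$$
The vector fields in (\ref{condition}) are $(\chi/\chi')(p)\,\partial_p$ and
$(\chi/\chi')(q)\,\partial_q$, where
$\partial_p=2p\,\partial_x+2q\,\partial_\rho$ and
$\partial_q=-2q\,\partial_x+2p\,\partial_\rho$. The functions $p$ and $q$
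are smooth away from the origin, and their derivatives of order $j$ are
$O(|x+i\rho|^{1/2-j})$. By flatness, all derivatives of $\psi$ and of the
two vector fields tend to $0$ at the origin. So $\psi$ is admissible.
Moreover,
$$\rho\,\partial_\rho\log\psi_1=\frac{p\chi'(p)}{\chi(p)}\,
\frac{q^2}{p^2+q^2},\qquad
\rho\,\partial_\rho\log\psi_2=\frac{q\chi'(q)}{\chi(q)}\,
\frac{p^2}{p^2+q^2},$$
which gives (\ref{monotone}).

For $r>2$, let $\tilde f$ be a solution in rank $r-1$ and put
$$f(x_1,\dots,x_{r-1},\rho)=
\big(\tilde f(x_1,\dots,x_{r-2},\psi_1(x_{r-1},\rho)),\
\psi_2(x_{r-1},\rho)\big).$$
The pull-backs of the $y_i\partial/\partial y_i$ by
$\tilde f\times\mathrm{id}$ are smooth vector fields on
$\R^{r-2}\times[0,\infty)^2$, tangent to the faces. They are therefore
combinations, with smooth coefficients, of the $\partial/\partial x_i$ and
the $t_j\partial/\partial t_j$. Hence they pull back smoothly by
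$\mathrm{id}\times\psi$, and $f$ is admissible. The chain rule gives
(\ref{monotone}).
\end{proof}

Let $M$ be the compactification given by this $f$. It has no corners, and
$\Phi$ is a homeomorphism. It remains to identify $M$ with the standard
ball.

Give $\al g$ and its exterior powers the scalar product induced by
$-B(\cdot,\theta\,\cdot)$. Let $e$ be a unit generator of the top exterior
power of $\al k$, and put $F(g\cdot o)=\|\Ad(g)e\|^2$. This function is
$K$-invariant, and
$$F(\exp(H)\cdot o)=\prod_{\beta>0}\cosh(2\beta(H))^{\dim\al g_\beta}
\qquad(H\in\al a).$$
So $F$ is proper on $X$ and has positive derivative along the geodesic rays
from $o$, except at $o$.

Write $\sum_{\beta>0}(\dim\al g_\beta)\beta=\sum c_i\alpha_i$, so that
$c_i\geqslant1$. For $\eta\in\al g_{-\beta}$ we have
$\Ad(a(x))(\eta+\theta\eta)=(y^\beta)^{-1/2}(\eta+y^\beta\theta\eta)$. Hence
$F\prod y_i^{c_i}$ extends to a positive analytic function on $\Omega$. By
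(\ref{monotone}), near any boundary point of $N\times S$,
$$-\partial_\rho\log F\geqslant\frac1\rho-O(1)>0 .$$

Using a partition of unity, patch the $K$-translates of $-\partial_\rho$
near the boundary with the radial (Euler) vector field of $X$ in exponential
coordinates at $o$. We get a smooth vector field $V$ on $M$ which is radial
near $o$, points strictly outwards along $\partial M$, and satisfies $VF>0$
on $X\setminus\{o\}$.

Every backward orbit of $V$ tends to $o$. Every forward orbit other than $o$
reaches $\partial M$. Otherwise its limit set would be a compact invariant
set, disjoint from $\partial M$ and from $o$, on which $F$ is constant, and
this contradicts $VF>0$. By transversality the exit time is smooth. The flow
thus extends the exponential chart at $o$ to a diffeomorphism between $M$
and a set $\{tv\,;\,v\in\al p,\ |v|=1,\ 0\leqslant t\leqslant R(v)\}$, with
$R$ smooth and positive. This set is diffeomorphic to the closed ball, and
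Theorem \ref{MainBall} is proved.

\subsection{A counterexample in finite regularity}

\begin{prop}\label{Finite}
For each integer $\ell\geqslant1$, the plane $\mathbb H^2$ is the interior
of a \C{\ell} action of $G$ on a closed disc whose equivariant map to the
Klein disc is not \C{\ell}.
\end{prop}

\begin{proof}
Write the nonzero points of the closed Poincar\'e disc as $e^{i(\phi+iy)}$
with $y\geqslant0$. An element of $\al g$ acts by a vector field
$P\,\partial_\phi+yR\,\partial_y$ with $P$ and $R$ analytic. The
Cauchy--Riemann equations give $\partial_\phi P=R$ on $y=0$.

Put $w(t)=t^\ell\log t$, and change the smooth structure along the boundary
by taking as coordinates $(x,t)$, where $\phi=x+w(t)$ and $y=t^\ell$. The
vector field becomes
$$\Big(P-\big(w+\tfrac1\ell t^\ell\big)R\Big)\partial_x
+\tfrac1\ell\,tR\,\partial_t ,$$
with $P$ and $R$ evaluated at $(x+w,t^\ell)$. Expand in $w$ and use
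$\partial_\phi P=R$ on $y=0$. Each coefficient is then a smooth function of
$(x,t)$ plus terms $tw\,g(x,t,w)$ and $w^2g(x,t,w)$ with $g$ smooth. The
derivatives of order $j\leqslant\ell$ of these terms are
$O(t^{\ell+1-j}\log^2t)$, and so tend to $0$ with $t$.

The vector fields are thus \C{\ell} and tangent to the boundary. Their flows
are \C{\ell}, and so is the action of $G$. But the polar angle $\phi$ is
smooth near the boundary of the Klein disc, whereas $x+t^\ell\log t$ is not
\C{\ell}.
\end{proof}

\end{document}
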